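\documentclass[reqno]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newcommand{\ka}{\kappa}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbT}{\mathbb T}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\wt}{\widetilde}
\newcommand{\norm}[1]{\lVert{#1}\rVert}
\newcommand{\bra}[1]{\langle{#1}\rangle}
\newcommand{\Div}{\mathrm{div}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title[Averaging by an energy identity]{The averaging principle for diffusions and stochastic flows from an energy identity}
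\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barret and Raimond obtained an averaging principle for diffusions with a fast incompressible drift by means of a Mosco-type convergence of non-symmetric forms on varying Hilbert spaces. We derive it from a single energy identity for the difference between the true and the averaged semigroups.

This note contains:
\begin{itemize}
\item a proof that needs no convergence of forms, no convergence of resolvents and no Trotter--Kato theorem;
\item an example showing that the original statement requires a uniformity condition on the initial densities (uniform integrability is enough);
\item the averaging principle for stochastic flows of kernels, as a consequence of the same identity.
\end{itemize}
\end{abstract}

\maketitle

\section*{Introduction}

Consider a diffusion $X^\ka$ on a manifold $M$ whose generator $A+\ka V$ contains a large multiple of a vector field $V$ preserving a measure $m$. As $\ka\to\infty$, the motion along the orbits of $V$ becomes infinitely fast. One can then only expect a limit for $\pi(X^\ka)$, where the map $\pi:M\to\wt M$ labels the ergodic components of $V$.

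For Hamiltonian fields in the plane, $\wt M$ is a graph, and Freidlin and Wentzell \cite[Chap.~8]{FW} identified the limit through a martingale problem. Barret and von Renesse \cite{BvR} proposed to describe it by restricting the Dirichlet form $\cE$ of $A$ to functions of $\pi$. The general result, in any dimension and without ellipticity, is the main theorem of Barret and Raimond \cite[Theorem 4.12]{BR}, who also extended it to stochastic flows \cite[Theorem 7.12]{BR}. They carry Hino's convergence of non-symmetric forms \cite{Hino} over to the varying Hilbert spaces of Kuwae and Shioya \cite{KS}, prove that it is equivalent to the convergence of resolvents, prove a Trotter--Kato theorem in this setting, and then check that their forms converge.

More recently, Franke and Sheu \cite{FS} treated the case where $M$ is compact and $A=\Delta-\nabla U\cdot\nabla$. They also go through resolvents, whose limit they compute by diagonalizing a compact antisymmetric operator, after Bhattacharya, Gupta and Walker \cite{BGW}. For the general theory of convergence of non-symmetric forms on varying spaces, see T\"olle \cite{Tolle}.

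\medskip
Here we compare the two evolution equations directly. Let $u_\ka$ solve $\partial_tu_\ka=(A+\ka V)u_\ka$, and let $u$ solve the averaged equation, both from the same $V$-invariant initial condition. Since $Vu=0$, the function $u$ fails to solve the first equation by a residual $\ell=Au-\partial_tu$ that \emph{does not depend on $\ka$}. The averaged equation says precisely that \emph{$\ell$ vanishes on invariant test functions}. As $V$ is antisymmetric, the difference $w_\ka=u_\ka-u$ satisfies
\[
\tfrac12\norm{w_\ka(t)}^2_{L^2(m)}+\int_0^t\cE(w_\ka,w_\ka)\,ds=\int_0^t\ell(w_\ka)\,ds .
\]
This identity is used twice. It first shows that $w_\ka$ is bounded in energy. Dividing the equation by $\ka$, one sees that the weak limits of $w_\ka$ are invariant. The right-hand side therefore tends to $0$, and the identity now gives strong convergence. This is Proposition \ref{prop:key}, which replaces the convergence theory of \cite[Section 3]{BR}. The convergence in law of $\pi(X^\ka)$, Theorem \ref{th:main}, then follows from the Markov property and Aldous' criterion.

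One point in the statement has to be corrected. In \cite[Theorem 4.12]{BR}, each $X_0^\ka$ has a density in $L^2(m)$, but no uniformity in $\ka$ is asked. Read literally, that statement is false, as we show in Section \ref{sec:example}. The proof in \cite{BR} pairs these densities with a strongly convergent sequence, and so needs them to be bounded in $L^2(m)$. We prove the theorem under the weaker condition that they are uniformly integrable. We also remove two hypotheses of \cite{BR}; Remarks \ref{rem:hyp} and \ref{rem:initial} give the exact comparison. The statement about flows involves fixed initial laws and needs no such correction.

The ingredients of our argument are classical. Dividing by $\ka$ to see that weak limits are first integrals is done by Berestycki, Hamel and Nadirashvili \cite{BHN} for eigenfunctions, and in \cite[Lemma 3.14]{BR}. Testing an error equation against the error, with a residual that vanishes on a subspace, is the basic device of Galerkin methods \cite{Thomee}. Blanc, Bostan and Boyer \cite{BBB} estimate the error in stiff transport problems by energy methods, using correctors and further structure. Limits of semigroups generated by $A+\ka V$ go back at least to Kurtz \cite{Kurtz}. Our contribution is the observation that, in the generality of \cite{BR}, the energy identity is enough by itself.

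\medskip
Section \ref{sec:forms} proves the convergence of semigroups in a Hilbert space. Section \ref{sec:DF} recalls standard facts and defines $X^\ka$. The averaging principle is proved in Section \ref{sec:avg}. Section \ref{sec:example} contains the counterexample, and Section \ref{sec:flows} deals with flows.

\section*{Notation}
\begin{itemize}
\item $\bra{\cdot,\cdot}$ and $\norm{\cdot}$ are the inner product and the norm of the ambient Hilbert space, which is $L^2(m)$ in Sections \ref{sec:DF} and \ref{sec:avg}.
\item In $C_b$, $C_c$ and $C^r_c$, the subscripts mean bounded and compactly supported. We write $\mu f=\int f\,d\mu$.
\item $E_\Delta=E\cup\{\Delta\}$ is the one-point compactification of $E$. Functions on $E$ are extended by $0$ at $\Delta$.
\item Limits as $\ka\to\infty$ are taken along an arbitrary sequence.
\end{itemize}

\section{Closed forms and convergence of semigroups}\label{sec:forms}

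\subsection{Closed forms}
Let $\cL$ be a real Hilbert space. A bilinear form $\cE$ on a dense subspace $\cH$ is \emph{closed} if, for some $\alpha\ge0$,
\[
\norm{u}_\cH^2:=\cE(u,u)+\alpha\norm{u}^2\ge\norm{u}^2,\qquad u\in\cH,
\]
the space $(\cH,\norm{\cdot}_\cH)$ is a Hilbert space, and $\cE$ is bounded on it. All our Hilbert spaces are separable. The generator $\cA$ of $\cE$ is defined as follows: $u\in\cD(\cA)$ and $\cA u=g$ if $u\in\cH$ and $\cE(u,v)=-\bra{g,v}$ for all $v\in\cH$.

It is standard \cite[Section I.2]{MR} that $\cA$ generates a strongly continuous semigroup $(T_t)$ with $\norm{T_t}\le e^{\alpha t}$, and that $T_t\cL\subset\cD(\cA)$ for $t>0$. Thus, for $f\in\cL$, the function $u(t)=T_tf$ is $C^1$ in $\cL$ and continuous in $\cH$ on $]0,\infty[$, and
\begin{equation}\label{eq:weak}
\bra{u'(t),v}+\cE(u(t),v)=0,\qquad v\in\cH .
\end{equation}
If $f\in\cD(\cA)$, all this holds on $[0,\infty[$.

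\subsection{Large antisymmetric perturbations}
Let $(\cE,\cH)$ be a closed form, and let $\cB$ be a bounded antisymmetric bilinear form on $\cH$, with kernel
\[
\cN=\{u\in\cH:\ \cB(u,v)=0\text{ for all }v\in\cH\}.
\]
Each form $(\cE+\ka\cB,\cH)$ is closed, with the same $\alpha$ and the same norm $\norm{\cdot}_\cH$. Let $(T^\ka_t)$ be its semigroup. Since $\cN$ is closed in $\cH$, the restriction $(\cE,\cN)$ is a closed form on the closure $\wt\cL$ of $\cN$ in $\cL$. Let $(\wt T_t)$ be its semigroup.

\begin{proposition}\label{prop:key}
For all $f\in\wt\cL$ and $t\ge0$, $\norm{T^\ka_tf-\wt T_tf}\to0$ as $\ka\to\infty$.
\end{proposition}

\begin{proof}
Adding $\alpha\bra{\cdot,\cdot}$ to $\cE$ multiplies all the semigroups by $e^{-\alpha t}$, so we may assume that $\cE(v,v)=\norm{v}_\cH^2$. The semigroups are then contractions, and by density we may take $f$ in the domain of the generator of $(\wt T_t)$. Fix $t>0$, and for $s\in[0,t]$ put
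\[
u(s)=\wt T_sf,\qquad \ell_s(v)=-\bra{u'(s),v}-\cE(u(s),v),\quad v\in\cH .
\]
The map $s\mapsto\ell_s$ does not depend on $\ka$. It is continuous with values in the dual of $\cH$, hence bounded there by a constant $c$. By \eqref{eq:weak} for $(\cE,\cN)$, each $\ell_s$ vanishes on $\cN$.

Let $w_\ka(s)=T^\ka_sf-u(s)$, so that $w_\ka(0)=0$. Since $u(s)\in\cN$, equation \eqref{eq:weak} for $\cE+\ka\cB$ reads
\begin{equation}\label{eq:error}
\bra{w_\ka'(s),v}+\cE(w_\ka(s),v)+\ka\cB(w_\ka(s),v)=\ell_s(v),\qquad s>0,\ v\in\cH .
\end{equation}
The choice $v=w_\ka(s)$ removes $\ka$:
\[
\frac12\frac{d}{ds}\norm{w_\ka(s)}^2+\norm{w_\ka(s)}_\cH^2=\ell_s(w_\ka(s))\le\frac{c^2}2+\frac12\norm{w_\ka(s)}_\cH^2 .
\]
Integrating the inequality and then the equality, we get
\begin{equation}\label{eq:energy}
\int_0^t\norm{w_\ka(s)}_\cH^2\,ds\le c^2t,
\qquad
\norm{w_\ka(t)}^2\le2\int_0^t\ell_s(w_\ka(s))\,ds .
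\end{equation}

By the first bound, every subsequence of $(w_\ka)$ has a further subsequence that converges weakly in $L^2([0,t];\cH)$, say to $w$. For $v\in\cH$ and $\psi\in C^1_c(]0,t[)$, equation \eqref{eq:error} gives
\[
\int_0^t\psi\,\cB(w_\ka,v)\,ds=\frac1\ka\int_0^t\Big(\psi\,\ell_s(v)-\psi\,\cE(w_\ka,v)+\psi'\bra{w_\ka,v}\Big)ds\longrightarrow0 .
\]
Hence $\cB(w(s),v)=0$ for a.e.\ $s$. Letting $v$ run through a countable dense set, we find that $w(s)\in\cN$, and so $\ell_s(w(s))=0$, for a.e.\ $s$. The second bound in \eqref{eq:energy} now shows that $w_\ka(t)\to0$ along this subsequence, and therefore along the whole sequence.
\end{proof}

\section{Dirichlet forms and diffusions}\label{sec:DF}

\subsection{Two standard results}
Let $E$ be a locally compact separable metric space, and $m$ a Radon measure with full support. A closed form $(\cE,\cH)$ on $L^2(m)$ is
\begin{itemize}
\item a \emph{Dirichlet form} if $u\wedge a\in\cH$ and $\cE(u\wedge a,u-u\wedge a)\ge0$ for $u\in\cH$, $a\ge0$;
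\item \emph{regular} if $\cH\cap C_c(E)$ is dense in $\cH$ and uniformly dense in $C_c(E)$;
\item \emph{local} if $\cE(u,v)=0$ when $u$ and $v$ have disjoint compact supports.
\end{itemize}
To a regular local Dirichlet form corresponds a diffusion $X$ \cite[Theorems 3.3.4 and 3.5.12]{Oshima}. This is a Hunt process with cemetery $\Delta$, continuous up to its lifetime, such that $\bbE_x[f(X_t)]=T_tf(x)$ a.e.\ for every Borel $f\in L^2(m)$. Suppose that $X_0$ has a density in $L^2(m)$ and that $u\in\cD(\cA)\cap C_c(E)$. The Markov property and the formula $T_tu-u=\int_0^tT_s\cA u\,ds$ then show that
\begin{equation}\label{eq:dynkin}
u(X_t)-\int_0^t\cA u(X_s)\,ds\quad\text{is a martingale.}
\end{equation}

The second result is Aldous' criterion \cite{Aldous}, combined with \cite[Theorem 3.9.1]{EK}. A sequence $(Y^\ka)$ of c\`adl\`ag processes is tight in the Skorokhod space $D(\bbR^+,E_\Delta)$ if, for all $T>0$ and all $f$ in a uniformly dense subset of $C_c(E)$,
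\begin{equation}\label{eq:aldous}
\lim_{\delta\to0}\ \sup_\ka\ \sup_{\sigma,\tau}\ \bbE\big[(f(Y^\ka_\tau)-f(Y^\ka_\sigma))^2\big]=0,
\end{equation}
where $\sigma$ and $\tau$ range over stopping times with $\sigma\le\tau\le(\sigma+\delta)\wedge T$.

\subsection{The diffusion $X^\ka$}\label{sec:setting}
We take the setting of \cite{BR}. Let $M$ be a smooth Riemannian manifold and $m$ a measure with a positive $C^1$ density. Let $S$ be a second order differential operator with $S1=0$, which maps $C_c^\infty(M)$ into $L^2(m)$ and is symmetric and non-positive there. Its coefficients are then locally square integrable. Its carr\'e du champ $\Gamma(f,f)=\frac12S(f^2)-fSf$ is non-negative a.e., as one sees by testing $S$ on $g\cos(kf)$ and $g\sin(kf)$ and letting $k\to\infty$.

Let $V_0$ and $V$ be $C^1$ vector fields. Put $A=S+V_0$ and, for $f,g\in C_c^\infty(M)$,
\[
\cE(f,g)=-\bra{Af,g},\qquad\cE^V(f,g)=-\bra{Vf,g}.
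\]
With $\Div_m$ denoting the divergence with respect to $m$, we suppose that
\begin{itemize}
\item $V$ is complete and its flow $(\phi_t)$ preserves $m$, so that $\cE^V$ is antisymmetric;
\item $\Div_mV_0\ge-2(\alpha-1)$ for some $\alpha\ge1$, so that
\[
\norm{f}_\cH^2:=\cE(f,f)+\alpha\norm{f}^2\ge\int\big(\Gamma(f,f)+f^2\big)\,dm;
\]
\item for some constant $K$ and all $f,g\in C_c^\infty(M)$,
\begin{equation}\label{eq:sector}
|\bra{V_0f,g}|+|\bra{Vf,g}|\le K\norm{f}_\cH\norm{g}_\cH .
\end{equation}
\end{itemize}
By the classical construction (\cite[Proposition I.3.3]{MR}, \cite[Chap.~1]{Oshima}), the forms $\cE+\ka\cE^V$ are closable, and their closures are regular local Dirichlet forms. They have a common domain $\cH$, in which $C_c^\infty(M)$ is dense. We denote their semigroups by $(T^\ka_t)$ and their diffusions by $X^\ka$.

The generator of $(T_t^\ka)$ equals $A+\ka V$ on $C_c^\infty(M)$. Being closed, it is also defined and given by this formula on $C^2_c(M)$. In particular, if $u\in C_c^2(M)$ and $Vu=0$, then \eqref{eq:dynkin} holds for $X^\ka$ with $\cA u=Au$, whatever the value of $\ka$.

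\section{Averaging of diffusions}\label{sec:avg}

\subsection{The averaged process}
A function $u\in L^2(m)$ is \emph{invariant} if $u\circ\phi_t=u$ a.e.\ for every $t$. The following three assumptions are in force throughout this section.

\begin{assumption}\label{hyp:H}
Some $C^2$ function $H\ge0$ with compact sublevel sets satisfies $VH=0$ and $AH\le\lambda(1+H)$, where $\lambda>0$ is a constant.
\end{assumption}

\begin{assumption}\label{hyp:pi}
The map $\pi$ is continuous from $M$ to a locally compact separable metric space $\wt M$, and $\wt m=\pi_*m$ has full support. Moreover $\pi\circ\phi_t=\pi$ for all $t$, and every invariant $u\in L^2(m)$ is a.e.\ equal to a Borel function of $\pi$.
\end{assumption}

We use the isometry $f\mapsto f\circ\pi$ to identify $L^2(\wt m)$ with the space of invariant functions in $L^2(m)$. The \emph{contracted form} $\wt\cE$ is the restriction of $\cE$ to $\wt\cH=\cH\cap L^2(\wt m)$.

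\begin{assumption}\label{hyp:reg}\leavevmode
\begin{enumerate}[(i)]
\item $C_c(\wt M)\cap\wt\cH$ is dense both in $L^2(\wt m)$ and in $\wt\cH$.
\item $\wt C=\{f\in C_c(\wt M):f\circ\pi\in C^2_c(M)\}$ is uniformly dense in $C_c(\wt M)$.
\end{enumerate}
\end{assumption}

By (ii), each compact subset of $\wt M$ lies in $\{f\ne0\}$ for some $f\in\wt C$. Hence $\pi$ is proper and $\wt m$ is a Radon measure. The form $(\wt\cE,\wt\cH)$ inherits from $\cE$ the properties of being closed, Dirichlet and local, and it is regular by Assumption \ref{hyp:reg}. We denote its semigroup by $(\wt T_t)$ and its diffusion by $\wt X$.

\begin{remark}\label{rem:hyp}
These assumptions correspond to Assumptions 4.7--4.9 of \cite{BR}. There one is given a kernel $p$ such that $P=p\circ\pi$ is a regular conditional probability of $m$ given the invariant sets. An invariant function $u$ has a Borel version that is constant on every orbit, so $u=Pu=(pu)\circ\pi$, as Assumption \ref{hyp:pi} requires. The identity $\pi\circ\phi_t=\pi$ is tacit in \cite{BR}. It is used in Propositions 4.10 and 4.13 there, and without it the identity map of $M$ would be an admissible $\pi$. We do not need the hypothesis of \cite{BR} that $f\circ\phi_t\in\cH$ for $f\in C_c^\infty(M)$.
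\end{remark}

\begin{proposition}\label{prop:semigroup}
For all $f\in L^2(\wt m)$ and $t\ge0$, $T^\ka_tf\to\wt T_tf$ in $L^2(m)$ as $\ka\to\infty$.
\end{proposition}

\begin{proof}
Since $\wt\cH$ is dense in $L^2(\wt m)$, this is Proposition \ref{prop:key} with $\cB=\cE^V$, once we know that the kernel of $\cE^V$ is $\wt\cH$. For $u\in\cH$ and $v\in C_c^\infty(M)$ we have $\cE^V(u,v)=\bra{u,Vv}$. So $u$ is in the kernel if and only if $\bra{u,Vv}=0$ for all $v\in C_c^\infty(M)$, or equivalently for all $v\in C^1_c(M)$. The latter space is preserved by the flow, and for $v$ in it,
\[
\frac{d}{dt}\bra{u\circ\phi_{-t},v}=\frac{d}{dt}\bra{u,v\circ\phi_t}=\bra{u,V(v\circ\phi_t)}.
\]
Thus $u$ is in the kernel if and only if it is invariant.
\end{proof}

Assumption \ref{hyp:H} serves only in the next lemma, a form of Khasminskii's test.

\begin{lemma}\label{lem:life}
Started from absolutely continuous laws, $X^\ka$ and $\wt X$ have infinite lifetime.
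\end{lemma}

\begin{proof}
Let $h_n=(1+H)/n$ and $u_n=\chi(h_n)$, where $\chi(r)=((1-r)^+)^3$. Then $u_n\in C_c^2(M)$, $Vu_n=0$ and $0\le u_n\uparrow1$. As $\chi$ is convex and non-increasing with $\chi(0)=1$,
\[
Au_n=\chi'(h_n)Ah_n+\chi''(h_n)\Gamma(h_n,h_n)\ge\lambda h_n\chi'(h_n)\ge-\lambda(1-u_n).
\]
By \eqref{eq:dynkin} and Gronwall's lemma, $1-T^\ka_tu_n\le e^{\lambda t}(1-u_n)$ a.e. Since $u_n$ is invariant, Proposition \ref{prop:semigroup} gives the same bound for $1-\wt T_tu_n$. These two quantities dominate the probabilities that $X^\ka_t=\Delta$ and that $\wt X_t=\Delta$, respectively. It remains to let $n\to\infty$.
\end{proof}

\subsection{Main result}
We equip $C(\bbR^+,\wt M)$ with the topology of locally uniform convergence.

\begin{theorem}\label{th:main}
Suppose that
\begin{itemize}
\item the law $\wt\mu$ of $\wt X_0$ is absolutely continuous with respect to $\wt m$, and is the weak limit of the laws of $\pi(X^\ka_0)$;
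\item the law of $X_0^\ka$ is $\mu_\ka=\rho_\ka m$, and the densities $\rho_\ka$ are uniformly integrable:
\begin{equation}\label{eq:UI}
\varepsilon(R):=\sup_\ka\mu_\ka(\rho_\ka>R)\longrightarrow0\quad\text{as }R\to\infty .
\end{equation}
\end{itemize}
Then $\pi(X^\ka)$ converges in law to $\wt X$ in $C(\bbR^+,\wt M)$ as $\ka\to\infty$.
\end{theorem}

\begin{remark}\label{rem:initial}
Condition \eqref{eq:UI} holds if $(\rho_\ka)$ is bounded in $L^2(m)$, because $\mu_\ka(\rho_\ka>R)\le\norm{\rho_\ka}^2/R$. It also holds for any fixed absolutely continuous initial law. The condition $\sup_\ka\bbE[H(X_0^\ka)]<\infty$ of \cite{BR} is not needed.
\end{remark}

Write $Y^\ka=\pi(X^\ka)$ and $\Omega_R^\ka=\{\rho_\ka(X_0^\ka)\le R\}$. This event has probability at least $1-\varepsilon(R)$. Since $\norm{\rho_\ka1_{\{\rho_\ka\le R\}}}\le\sqrt R$, we also have
\begin{equation}\label{eq:L2}
\bbE\big[|g(X^\ka_s)|\,;\,\Omega_R^\ka\big]\le\sqrt R\,e^{\alpha s}\norm{g},\qquad g\in L^2(m),\ s\ge0 .
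\end{equation}

\begin{proposition}\label{prop:tight}
The sequence $(Y^\ka)$ is tight in $D(\bbR^+,\wt M_\Delta)$.
\end{proposition}

\begin{proof}
We check \eqref{eq:aldous} for $f\in\wt C$, normalized so that $|f|\le1$. With $u=f\circ\pi$, both $u$ and $u^2$ belong to $C^2_c(M)$ and are annihilated by $V$. Apply \eqref{eq:dynkin} and optional stopping to these two functions, and use $(b-a)^2=b^2-a^2-2a(b-a)$. With $g=|A(u^2)|+2|Au|\in L^2(m)$, this gives
\[
\bbE\big[(f(Y^\ka_\tau)-f(Y^\ka_\sigma))^2\,;\,\Omega^\ka_R\big]\le\bbE\Big[\int_\sigma^\tau g(X^\ka_s)\,ds\,;\,\Omega^\ka_R\Big].
\]
For any $r>0$ we have $g\le r+(g-r)^+$, so by \eqref{eq:L2},
\[
\bbE\big[(f(Y^\ka_\tau)-f(Y^\ka_\sigma))^2\big]\le4\varepsilon(R)+\sqrt R\,Te^{\alpha T}\norm{(g-r)^+}+r\delta .
\]
The right-hand side is made small by choosing first $R$, then $r$, then $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
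Fix $0\le t_1<\dots<t_k$ and $f_1,\dots,f_k\in C_c(\wt M)$ bounded by $1$. Put
\[
F_\ka(x)=\bbE_x\Big[\prod_jf_j(Y^\ka_{t_j})\Big],\qquad F(y)=\bbE_y\Big[\prod_jf_j(\wt X_{t_j})\Big].
\]
By the Markov property, $F_\ka=T^\ka_{t_1}\big(f_1T^\ka_{t_2-t_1}(f_2\cdots T^\ka_{t_k-t_{k-1}}f_k)\big)$ a.e., and $F$ is given by the same formula with $\wt T$. Multiplication by $f_j$ preserves $L^2(\wt m)$, and the operators $T_t^\ka$ are bounded uniformly in $\ka$. So $k$ applications of Proposition \ref{prop:semigroup} give $\norm{F_\ka-F}\to0$.

Let $G\in C_c(\wt M)$ with $|G|\le1$. Then $\mu_\ka(G\circ\pi)\to\wt\mu G$, and \eqref{eq:L2} with $s=0$ and $g=F_\ka-G$ yields
\[
\limsup_{\ka\to\infty}|\mu_\ka F_\ka-\wt\mu F|\le2\varepsilon(R)+\sqrt R\,\norm{F-G}+\wt\mu|F-G| .
\]
Letting $G\to F$ in $L^2(\wt m+\wt\mu)$, and then $R\to\infty$, we obtain $\mu_\ka F_\ka\to\wt\mu F$. By Lemma \ref{lem:life} no mass is lost, so the finite dimensional distributions of $Y^\ka$ converge weakly to those of $\wt X$.

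Together with Proposition \ref{prop:tight}, this gives convergence in law in $D(\bbR^+,\wt M_\Delta)$ \cite[Theorem 3.7.8]{EK}. By Lemma \ref{lem:life} again, all the processes take their values in the subspace $C(\bbR^+,\wt M)$, on which the Skorokhod topology is that of locally uniform convergence.
\end{proof}

\section{An example with concentrating initial laws}\label{sec:example}

We show that \eqref{eq:UI} cannot be replaced by the condition that each $\rho_\ka$ belongs to $L^2(m)$. This section is not used elsewhere.

Let $Q$ be the unit tangent bundle of a closed oriented hyperbolic surface. Its geodesic flow $(\theta_t)$ has a closed orbit $\gamma$ and is ergodic for the Liouville probability measure $\nu$ \cite[Section 5.4]{KH}. Choose $b\in C^\infty(Q)$ vanishing on an open neighborhood $O$ of $\gamma$, with $\int b^2d\nu=1$. With $\bbT=\bbR/\mathbb Z$, set
\[
M=\bbT\times Q,\qquad m=dy\otimes\nu,\qquad\phi_t(y,z)=(y,\theta_tz),\qquad\pi(y,z)=y .
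\]
Let $V$ be the generator of $(\phi_t)$, and take
\[
S=b(z)^2\partial_y^2+V^2,\qquad V_0=0,\qquad H=0 .
\]

Then $\Gamma(f,f)=b^2(\partial_yf)^2+(Vf)^2$, so \eqref{eq:sector} holds. Assumption \ref{hyp:H} is trivial. Assumption \ref{hyp:pi} holds by ergodicity, and so does its form in \cite{BR}, with $p(y)=\delta_y\otimes\nu$. By Jensen's inequality, the map $u\mapsto\int u(\cdot,z)b(z)^2\nu(dz)$ is bounded from $\cH$ to $H^1(\bbT)$. It sends $f\circ\pi$ to $f$, so $\wt\cH\subset H^1(\bbT)$. Approximation by smooth functions then gives $\wt\cH=H^1(\bbT)$ and $\wt\cE(f,g)=\int f'g'\,dy$. Thus Assumption \ref{hyp:reg} holds, and $\wt X$ is the Brownian motion on $\bbT$ with generator $\partial_y^2$.

The operator $S+\ka V=(b\partial_y)^2+V^2+\ka V$ is built from smooth vector fields on a compact manifold, so its martingale problem is well posed \cite[Section V.1]{IW}. By \eqref{eq:dynkin}, when its initial density is in $L^2(m)$, the process $X^\ka=(Y,Z)$ can therefore be realized as
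\[
Z_t=\theta_{\ka t+\sqrt2B_t}(Z_0),\qquad Y_t=Y_0+\sqrt2\int_0^tb(Z_s)\,dW_s,
\]
where $B$ and $W$ are independent Brownian motions.

The set $O_\ka=\{z:\theta_sz\in O\text{ for all }|s|\le\ka^2\}$ is open and contains $\gamma$. Let $X_0^\ka$ have the law $m$ conditioned on $\bbT\times O_\ka$. For every $\ka$, its density is bounded and $\pi(X_0^\ka)$ is uniform on $\bbT$. All the hypotheses listed in \cite[Theorem 4.12]{BR} are thus satisfied. However, $Y$ is constant on $[0,1]$ whenever $\sup_{t\le1}|\ka t+\sqrt2B_t|\le\ka^2$, and this event has probability tending to $1$. So $\pi(X^\ka)$ does not converge in law to $\wt X$.

\section{Averaging of stochastic flows}\label{sec:flows}

\subsection{The flows}
A stochastic flow of kernels \cite[Definition 2.3]{LR} is a family $(K_{s,t})_{s\le t}$ of measurable random Markov kernels. We only use that its increments are stationary and independent, and that $K_{s,u}(x)=K_{s,t}K_{t,u}(x)$ a.s.\ for all $x$ and $s<t<u$. Its $n$-point semigroup is $\bbE[K_{0,t}^{\otimes n}]$.

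Let $V$ and $\pi$ be as in Section \ref{sec:avg}, and let $P=p\circ\pi$ be as in Remark \ref{rem:hyp}. Denote by $V^{(n)}$ the generator of the flow $\phi^{\otimes n}$ on $M^n$. For each $n\ge1$, let $\cE^{(n)}$ be a form on $L^2(m^{\otimes n})$ which, together with $V^{(n)}$, is of the type described in Section \ref{sec:setting}. As in \cite{BR}, we consider flows $K^\ka$ on $M$ and $\wt K$ on $\wt M$ and suppose that, for every $n$,
\begin{itemize}
\item the $n$-point semigroup of $K^\ka$ is that of $\cE^{(n)}+\ka\cE^{V^{(n)}}$;
\item the $n$-point semigroup of $\wt K$ is that of the contraction of $\cE^{(n)}$ by $\pi^{\otimes n}$, a closed form on $L^2(\wt m^{\otimes n})$;
\item the measure $P^{\otimes n}(x)=\bigotimes_iP(x_i)$ is ergodic for $\phi^{\otimes n}$, for a.e.\ $x\in M^n$.
\end{itemize}

\begin{remark}
In \cite[Section 7]{BR}, $\cE^{(n)}$ comes from a $C^2$ covariance $C$ on vector fields. Its carr\'e du champ and the $i$-th component of its drift are
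\[
\sum_i\Gamma_i(f,f)+\sum_{i\ne j}C(d_if,d_jf)\qquad\text{and}\qquad V_0(x_i)-\sum_{j\ne i}\delta_2C(x_i,x_j),
\]
where $\Gamma_i$, $d_i$ and the $m$-divergence $\delta_i$ act on the $i$-th variable. The hypotheses made there imply those of Section \ref{sec:setting} on $M^n$. First, $C\le(1-\eta)\Gamma$ on the diagonal for some $\eta>0$, so the carr\'e du champ is at least $\eta\sum_i\Gamma_i$. Second, $\delta_1\delta_2C$ is bounded, so the divergence of the drift is bounded below. Third, the fields $U=V_0$, $V$, $\delta_2C(\cdot,y)$ satisfy $(Uf)^2\le v^2\Gamma(f,f)$ for a function $v$ such that $\int v^2f^2dm\le K\int(\Gamma(f,f)+f^2)\,dm$, either because $v$ is bounded or by a Sobolev or logarithmic Sobolev inequality. Used one variable at a time, this gives \eqref{eq:sector}.
\end{remark}

\subsection{Convergence of the flows}

\begin{theorem}\label{th:flows}
For $1\le i\le n$, let $s_i<t_i$, let $f_i\in C_b(\wt M)$, and let $\mu_i$ be a probability measure absolutely continuous with respect to $m$. Then
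\begin{equation}\label{eq:flows}
\lim_{\ka\to\infty}\bbE\Big[\prod_{i=1}^n\mu_iK^\ka_{s_i,t_i}(f_i\circ\pi)\Big]=\bbE\Big[\prod_{i=1}^n(\pi_*\mu_i)\wt K_{s_i,t_i}f_i\Big].
\end{equation}
\end{theorem}

\begin{proof}
Let $k\ge1$, and let $u\in L^2(m^{\otimes k})$ be invariant for $\phi^{\otimes k}$. Take a version of $u$ that is constant on orbits. By ergodicity, $(P^{\otimes k}u)^2=P^{\otimes k}(u^2)$ a.e. The kernel $P^{\otimes k}$ preserves $m^{\otimes k}$, so $P^{\otimes k}u$ and $u$ have the same norm. As $P^{\otimes k}$ is an orthogonal projection, $u=P^{\otimes k}u$, which is a function of $\pi^{\otimes k}$. Thus Assumption \ref{hyp:pi} holds on $M^k$. Proposition \ref{prop:semigroup} used only this assumption and the density of the contracted domain, so it applies to the $k$-point semigroups.

Let $\tau_0<\dots<\tau_r$ be the times $s_i,t_i$ in increasing order, and put $I_j=\{i:[\tau_{j-1},\tau_j]\subset[s_i,t_i]\}$. Let $Q^\ka_j$ be the $|I_j|$-point semigroup of $K^\ka$ at time $\tau_j-\tau_{j-1}$, acting on the variables with index in $I_j$ and leaving the others fixed. Define $\wt Q_j$ likewise from $\wt K$. Cut each kernel at the times $\tau_j$. Since the increments are independent and stationary, the two expectations in \eqref{eq:flows} are
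\[
(\otimes_i\mu_i)\,Q^\ka_1\cdots Q^\ka_r\,(\otimes_if_i)\qquad\text{and}\qquad(\otimes_i\mu_i)\,\wt Q_1\cdots\wt Q_r\,(\otimes_if_i),
\]
where functions on $\wt M^n$ are again viewed as functions on $M^n$.

The operators $Q_j^\ka$ are bounded on $L^2(m^{\otimes n})$, uniformly in $\ka$. By Proposition \ref{prop:semigroup}, $Q_j^\ka g\to\wt Q_jg$ when $g\in L^2(\wt m^{\otimes n})$ is a tensor product, hence for all $g$ in this space. As $\wt Q_j$ preserves this space, the products converge as well. This proves \eqref{eq:flows} when $f_i\in C_c(\wt M)$ and the $\mu_i$ have densities in $L^2(m)$. General $\mu_i$ are reached by approximation in total variation. Finally, the two expectations in \eqref{eq:flows} are integrals of $\otimes_if_i$ against probability measures on $\wt M^n$. We have shown that these measures converge vaguely, so they converge weakly.
\end{proof}

\begin{thebibliography}{99}

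\bibitem{Aldous} D. Aldous, \emph{Stopping times and tightness}, Ann. Probab. \textbf{6} (1978), 335--340.

\bibitem{BR} F. Barret and O. Raimond, \emph{An averaging principle for stochastic flows and convergence of non-symmetric Dirichlet forms}, arXiv:2003.07587 (2020). Statements and numbers refer to the arXiv text.

\bibitem{BvR} F. Barret and M. von Renesse, \emph{Averaging principle for diffusion processes via Dirichlet forms}, Potential Anal. \textbf{41} (2014), 1033--1063.

\bibitem{BHN} H. Berestycki, F. Hamel and N. Nadirashvili, \emph{Elliptic eigenvalue problems with large drift and applications to nonlinear propagation phenomena}, Comm. Math. Phys. \textbf{253} (2005), 451--480.

\bibitem{BGW} R. N. Bhattacharya, V. K. Gupta and H. F. Walker, \emph{Asymptotics of solute dispersion in periodic porous media}, SIAM J. Appl. Math. \textbf{49} (1989), 86--98.

\bibitem{BBB} T. Blanc, M. Bostan and F. Boyer, \emph{Asymptotic analysis of parabolic equations with stiff transport terms by a multi-scale approach}, arXiv:1512.04099 (2015).

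\bibitem{EK} S. N. Ethier and T. G. Kurtz, \emph{Markov Processes: Characterization and Convergence}, Wiley, 1986.

\bibitem{FS} B. Franke and S.-J. Sheu, \emph{A generic approach to homogenization of a diffusion driven by growing incompressible drift}, arXiv:2405.08369 (2024).

\bibitem{FW} M. I. Freidlin and A. D. Wentzell, \emph{Random Perturbations of Dynamical Systems}, 3rd ed., Springer, 2012.

\bibitem{Hino} M. Hino, \emph{Convergence of non-symmetric forms}, J. Math. Kyoto Univ. \textbf{38} (1998), 329--341.

\bibitem{IW} N. Ikeda and S. Watanabe, \emph{Stochastic Differential Equations and Diffusion Processes}, 2nd ed., North-Holland, 1989.

\bibitem{KH} A. Katok and B. Hasselblatt, \emph{Introduction to the Modern Theory of Dynamical Systems}, Cambridge University Press, 1995.

\bibitem{Kurtz} T. G. Kurtz, \emph{A limit theorem for perturbed operator semigroups with applications to random evolutions}, J. Funct. Anal. \textbf{12} (1973), 55--67.

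\bibitem{KS} K. Kuwae and T. Shioya, \emph{Convergence of spectral structures: a functional analytic theory and its applications to spectral geometry}, Comm. Anal. Geom. \textbf{11} (2003), 599--673.

\bibitem{LR} Y. Le Jan and O. Raimond, \emph{Flows, coalescence and noise}, Ann. Probab. \textbf{32} (2004), 1247--1315.

\bibitem{MR} Z.-M. Ma and M. R\"ockner, \emph{Introduction to the Theory of (Non-Symmetric) Dirichlet Forms}, Springer, 1992.

\bibitem{Oshima} Y. Oshima, \emph{Semi-Dirichlet Forms and Markov Processes}, De Gruyter, 2013.

\bibitem{Thomee} V. Thom\'ee, \emph{Galerkin Finite Element Methods for Parabolic Problems}, 2nd ed., Springer, 2006.

\bibitem{Tolle} J. M. T\"olle, \emph{Convergence of non-symmetric forms with changing reference measures}, arXiv:2611.00975 (2026).

\end{thebibliography}

\end{document}
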